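\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\inc}{\mathrm{inc}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\height}{\mathrm{height}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Definability and Equivalence for Tree Transducers with Unordered Output}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Tree Transducers with Unordered Output}
\institute{}
\maketitle

\begin{abstract}
We consider deterministic tree transducers whose outputs are compared up to the
order of siblings. We prove that
(1)~it is undecidable whether a top-down tree transducer with look-ahead is
equivalent to one without look-ahead,
(2)~equivalence of macro tree transducers is undecidable, even with one
parameter, and
(3)~equivalence of top-down tree transducers is Ackermann-hard.
All three results hold for total transducers with monadic input and a single
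branching output symbol. Definability by a top-down tree transducer with a given
number of states is shown to be decidable.
\end{abstract}

\section{Introduction}

Top-down tree transducers (for short \emph{transducers}) go back to
Rounds~\cite{Rou} and Thatcher~\cite{Tha}. Two questions have accompanied them
and their extensions ever since. Do two given devices realize the same
translation? And can a given translation be defined in a smaller class?
For total deterministic transducers, equivalence is decidable in polynomial time
by means of the earliest normal form~\cite{EMS09}. Maneth, Seidl, and
Vu~\cite{MSV} use this normal form to decide whether a transducer with regular
look-ahead is equivalent to a linear transducer, or to a homomorphism.

Two instances of these questions have proved much harder. The first is
\emph{look-ahead removal}: is a given transducer with regular
look-ahead~\cite{Eng77} equivalent to one without? It is decidable if a so-called
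difference bound is known~\cite{EMS16} and for deterministic bottom-up
translations~\cite{MS}; the general case was left open in~\cite{EMS16}.
The second is the equivalence of deterministic \emph{macro tree
transducers}~\cite{EV}, whose states carry accumulating parameters. This problem
was raised in 1980~\cite{Eng80}; see~\cite{CF} for the special case of attribute
systems and~\cite{Man} for a survey.

In many outputs the order of siblings has no meaning. Examples are the entries of
a collection in a document and the operands of a commutative operator. Outputs
should then be compared up to isomorphism. Boiret, Pi\'orkowski, and
Schmude~\cite{BPS} extend the algebraic method of~\cite{SMK} to this setting.
They show that equivalence is decidable as long as each intermediate result
contains only boundedly many occurrences of parameters, and they leave the case
of general contexts open.

In this paper we show that for unordered output \emph{both problems are
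undecidable}. For look-ahead removal it suffices that the look-ahead reports the
last letter of a monadic input. This is thus an undecidable definability problem
within a class whose equivalence problem is decidable. For macro tree transducers
one parameter suffices and calls need not be nested. In fact, an attributed tree
transducer with one inherited attribute is enough. We also show that for plain
transducers the complexity of equivalence jumps from polynomial time to
Ackermann-hard.

Our proofs simulate counter systems with resets, and rest on two observations.
\begin{enumerate}
\item With one commutative symbol, the disjunction of two equations between
  trees can be written as a single equation. A transducer can therefore produce
  two trees that are different exactly if its input is a run of the system.
\item Without look-ahead, a transducer can exchange two unary subtrees at the end
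  of the input only if their lengths are close. We arrange that such an exchange
  is required on runs and is invisible on all other inputs. The look-ahead is
  then removable if and only if the system is bounded.
\end{enumerate}
The disjunction is the tree version of the well-known or-function for graph
isomorphism~\cite{KST}. Recording the failure of a counter system in a product
that becomes zero is an idea of Benedikt, Duff, Sharad, and Worrell~\cite{BDSW}.
Undecidability for automata over \emph{polynomials} with substitution is proved
in~\cite{BPS} and, following a suggestion of Lasota and Pi\'orkowski,
in~\cite{Schmude}. Our test in Section~\ref{sec:macro} is modeled on the product
$(x-1)\cdots(x-n)$ used there. These results on polynomials do not by themselves
apply to transducers, because the known simulations go from transducers to
polynomials and not back.

On the positive side, we show that it is decidable whether a translation can be
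realized with at most $k$ states. The argument works for ordered output too, and
answers the closing question of~\cite{MSV} for total transducers. We do not solve
look-ahead removal or the equivalence of macro tree transducers for ordered
output.

\section{Preliminaries}

We write $[k]$ for $\{1,\dots,k\}$. The set of trees over a ranked alphabet
$\Sigma$ is $T_\Sigma$, and $T_\Sigma[S]$ is the set of trees that may also have
leaves from $S$. We write $a^k$ in an alphabet to indicate that $a$ has rank $k$.
An alphabet is \emph{monadic} if all ranks are at most one. For a node $v$ of a
tree $t$, the subtree at $v$ is $t/v$. The number of nodes of $t$ is $|t|$, and a
single leaf has height $0$. For a unary symbol $g$, the tree $g^n(t)$ consists of
$n$ symbols $g$ on top of $t$.

Let $\approx$ be the least congruence on trees such that
$d(t_1,\dots,t_k)\approx d(t_{\pi(1)},\dots,t_{\pi(k)})$ for every symbol $d$ of
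rank $k$ and every permutation $\pi$ of $[k]$. Thus $t\approx t'$ if and only if
the roots have the same label and their subtrees can be matched bijectively into
$\approx$-related pairs. Related trees have the same size and height.

\subsection{Transducers}

All transducers in this paper are deterministic and total.
A \emph{transducer} is a tuple $T=(Q,\Sigma,\Delta,R,A)$, where $Q$ is a finite
set of states and $\Sigma,\Delta$ are the input and output alphabets. The
\emph{axiom} $A$ is a tree over $\Delta$ whose leaves may also be \emph{calls}
$q(x_1)$ with $q\in Q$. For each $q\in Q$ and each $a\in\Sigma$ of rank $k$, the
set $R$ contains exactly one rule
\[ q(a(x_1,\dots,x_k))\to t, \]
where $t$ is a tree over $\Delta$ whose leaves may also be calls $q'(x_i)$ with
$i\in[k]$. For $s=a(s_1,\dots,s_k)$, the tree $q(s)$ is obtained from $t$ by
replacing each call $q'(x_i)$ by the tree $q'(s_i)$. The output $T(s)$ is
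obtained from $A$ by replacing each $q(x_1)$ by $q(s)$. If $s$ has a leaf $x_1$,
then the calls that reach this leaf remain as leaves of $T(s)$. Over monadic input
we write $x$ for $x_1$. A \emph{homomorphism} is a transducer with one state $q$
and axiom $q(x_1)$.

An \emph{la-transducer} additionally has a total deterministic bottom-up tree
automaton over $\Sigma$, its \emph{look-ahead}. The rule applied at a node may
depend on the states that this automaton reaches on the subtrees of the node, and
the axiom may depend on the state reached on the whole input.

Two devices $M_1,M_2$ are \emph{equivalent} if $M_1(s)\approx M_2(s)$ for all
$s\in T_\Sigma$. When we mean equality instead of $\approx$, we speak of
\emph{ordered output}.

\begin{example}
Let $\Sigma=\{a^1,\#_1^0,\#_2^0\}$. Consider the translation that maps
$a^n(\#_1)$ to $f(g^n(e),h^n(e))$ and $a^n(\#_2)$ to $f(h^n(e),g^n(e))$. For
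ordered output it needs look-ahead. Up to $\approx$ it does not, as the first
tree can be produced in both cases.

Now consider the transducer with axiom $f(q_1(x),q_2(x))$ and rules
\[
q_i(a(x))\to q_i(x),\qquad q_i(\#_i)\to e,\qquad q_i(\#_{3-i})\to g(e)
\qquad(i=1,2).
\]
It is canonical earliest in the sense of~\cite{EMS09,MSV}: neither state has a
fixed root symbol, and the two states differ. Yet every output is related to
$f(e,g(e))$. Hence the earliest normal form is not canonical for unordered output.
\end{example}

An la-transducer can be read as a bottom-up automaton with one tree-valued
register for each state. The following is therefore a special case of the results
of~\cite{BPS} on register automata over unordered forests.

\begin{proposition}[\cite{BPS}]\label{prop:equiv}
Equivalence of la-transducers is decidable.
\end{proposition}

\subsection{Counter Systems}

A \emph{reset system} $\cS$ consists of finitely many \emph{locations}, among them
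an initial location $p_0$ and a final location $p_f$, of counters $1,\dots,m$, and
of a finite set $\Theta$ of \emph{transitions} $(p,o,p')$. Here $p,p'$ are
locations and the \emph{operation} $o$ is an increment $+_j$, a decrement $-_j$,
or a reset $0_j$ of a counter $j$. A word $w\in\Theta^*$ is a \emph{run to $p$} if
it is a path from $p_0$ to $p$ along which the counters, which start at zero,
never become negative. The empty word $\varepsilon$ is a run to $p_0$.
The system is \emph{bounded} if some number bounds all counter values in all runs.
A run is \emph{exact} if it resets only counters that are zero and ends with all
counters zero.

For $w\in\Theta^*$, let $\inc_j(w)$ and $\dec_j(w)$ be the numbers of operations
$+_j$ and $-_j$ after the last $0_j$ in $w$ (in all of $w$, if there is no $0_j$).
After a run $w$, counter $j$ has the value $\inc_j(w)-\dec_j(w)$.

\begin{proposition}\label{prop:counters}
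For a given reset system, it is
\begin{enumerate}
\item[(a)] Ackermann-hard to decide whether there is a run to
  $p_f$~\cite{Schnoebelen},
\item[(b)] undecidable whether the system is bounded~\cite{DFS}, and
\item[(c)] undecidable whether there is an exact run to $p_f$~\cite{Min}.
\end{enumerate}
\end{proposition}

See~\cite{Schmitz} for the complexity class \textsc{Ackermann}, which is closed
under complement. Parts (a) and (b) are often stated for Petri nets with reset
arcs. Such a net becomes a reset system if its initial marking is built by
increments and each of its transitions is split into decrements, followed by
resets, followed by increments. Part (c) is the halting problem for two-counter
machines that empty their counters before halting, with each successful zero test
written as a reset.

\section{From Counter Systems to Transducers}\label{sec:core}

Our lower bounds use the output alphabet $\Delta=\{f^2,g^1,h^1,\$^1,e^0\}$, so
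that $\approx$ only says that $f$ is commutative. We define
\[
\langle u,s\rangle=f(g(u),h(s))
\qquad\text{and}\qquad
D(u,v,s,t)=f(\langle u,s\rangle,\langle v,t\rangle).
\]

\begin{lemma}\label{lem:or}
$D(u,v,s,t)\approx D(u,v,t,s)$ if and only if $u\approx v$ or $s\approx t$.
\end{lemma}
\begin{proof}
Since $g\neq h$, we have $\langle u,s\rangle\approx\langle u',s'\rangle$ if and
only if $u\approx u'$ and $s\approx s'$. There are two ways to match the subtrees
of the roots. The first requires $\langle u,s\rangle\approx\langle u,t\rangle$
and $\langle v,t\rangle\approx\langle v,s\rangle$, that is, $s\approx t$. The
second requires $\langle u,s\rangle\approx\langle v,s\rangle$ and
$\langle v,t\rangle\approx\langle u,t\rangle$, that is, $u\approx v$. \qed
\end{proof}

\subsection{Constructing the Transducer}\label{sec:construction}

Let $\cS$ be a reset system. The input alphabet $\Sigma$ consists of the unary
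symbols in $\Theta\cup\{\$\}$ and the leaves $\#_1,\#_2$. We call $\$$, $\#_1$,
and $\#_2$ \emph{end symbols}. Words of transitions are written from the bottom
up: we let $[\varepsilon]t=t$ and $[w\theta]t=\theta([w]t)$. Every input tree has
a unique representation $[w]t$ in which $w\in\Theta^*$ and the root of $t$ is an
end symbol. Whenever we write $[w]t$, we mean this representation. The symbol
$\$$ and the second leaf are needed only in Section~\ref{sec:la}.

The states are $Z$, the states $I_j,J_j$ for each counter $j$, and the states
$U_p,V_p$ for each location $p$. On end symbols, $V_{p_0}$ and the states
$q\neq V_{p_0}$ have the rules
\[
\begin{array}{lcl@{\qquad}lcl}
V_{p_0}(\$(x))&\to&g(\$(Z(x))), & V_{p_0}(\#_k)&\to&g(e),\\
q(\$(x))&\to&\$(Z(x)), & q(\#_k)&\to&e,
\end{array}
\]
for $k=1,2$. For a transition $\theta=(p',o,p)$ we let $Z(\theta(x))\to Z(x)$ and
\[
I_j(\theta(x))\to
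\begin{cases}
g(I_j(x))&\text{if }o=+_j,\\ Z(x)&\text{if }o=0_j,\\ I_j(x)&\text{otherwise,}
\end{cases}
\quad
J_j(\theta(x))\to
\begin{cases}
g(J_j(x))&\text{if }o=-_j,\\ Z(x)&\text{if }o=0_j,\\ J_j(x)&\text{otherwise.}
\end{cases}
\]
If $o$ is the decrement $-_j$, then the states of the target location $p$ have the
rules
\[
\begin{array}{lcl}
U_p(\theta(x))&\to&D(U_{p'}(x),V_{p'}(x),I_j(x),J_j(x)),\\
V_p(\theta(x))&\to&D(U_{p'}(x),V_{p'}(x),J_j(x),I_j(x)).
\end{array}
\]
If $o$ is not a decrement, then $U_p(\theta(x))\to U_{p'}(x)$ and
$V_p(\theta(x))\to V_{p'}(x)$. For all locations $r\neq p$ we let
$U_r(\theta(x))\to Z(x)$ and $V_r(\theta(x))\to Z(x)$.
Note that none of these states distinguishes $\#_1$ from $\#_2$.

\begin{lemma}\label{lem:core}
Let $s=[w]t$ and $z=\$^n(e)$, where $n$ is the number of symbols $\$$ in~$t$.
For all counters $j$ and locations $p$ the following holds.
\begin{enumerate}
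\item[(a)] $I_j(s)=g^{\inc_j(w)}(z)$ and $J_j(s)=g^{\dec_j(w)}(z)$.
\item[(b)] $U_p(s)$ and $V_p(s)$ are built from copies of $z$ with the symbols
  $f,g,h$.
\item[(c)] $U_p(s)\not\approx V_p(s)$ if and only if $w$ is a run to $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $Z([w]t)=z$ for every $w$. With this, (a) and (b) follow from the rules by
induction on $w$. We prove (c) by induction as well. If $w=\varepsilon$, then
$U_p(s)=z$, while $V_p(s)$ is $g(z)$ for $p=p_0$ and $z$ otherwise.

Let $w=w'\theta$ and $s'=[w']t$. If the target of $\theta$ is not $p$, then $w$ is
not a run to $p$ and both trees are $z$. So let $\theta=(p',o,p)$. If $o$ is not a
decrement, then $w$ is a run to $p$ if and only if $w'$ is a run to $p'$. The two
trees are $U_{p'}(s')$ and $V_{p'}(s')$, and the claim follows by induction.
If $o=-_j$, then Lemma~\ref{lem:or} shows that $U_p(s)\not\approx V_p(s)$ if and
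only if
\[
U_{p'}(s')\not\approx V_{p'}(s')\quad\text{and}\quad I_j(s')\not\approx J_j(s').
\]
By induction and (a), this says that $w'$ is a run to $p'$ after which counter $j$
is not zero. This holds if and only if $w$ is a run to $p$. \qed
\end{proof}

\begin{theorem}\label{thm:ack}
Equivalence of transducers with unordered output is Ackermann-hard. For monadic
input alphabets it is Ackermann-complete.
\end{theorem}
\begin{proof}
Take the rules above, once with the axiom $U_{p_f}(x)$ and once with the axiom
$V_{p_f}(x)$. Both transducers are constructed in polynomial time. By
Lemma~\ref{lem:core}(c) they are equivalent if and only if there is no run to
$p_f$. Hardness follows from Proposition~\ref{prop:counters}(a).

For the upper bound, let the output symbols be $d_1,d_2,\dots$, with maximal rank
$r$. Iterating $(a,b)\mapsto(a+b)^2+a$ gives an injective polynomial map
$\pi:\mathbb N^{r+1}\to\mathbb N$. Define
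\[
\varphi(d_i(t_1,\dots,t_k))=\pi(i,\sigma_1,\dots,\sigma_k,0,\dots,0),
\]
where $\sigma_1,\dots,\sigma_k$ are the elementary symmetric polynomials in
$\varphi(t_1),\dots,\varphi(t_k)$. These determine the multiset of their
arguments. By induction, $\varphi(t)=\varphi(t')$ if and only if $t\approx t'$.
For two transducers $T_1,T_2$ with monadic input, the vector of all values
$\varphi(q(a(s)))$ is, for each letter $a$, a polynomial function of the vector of
all values $\varphi(q(s))$. Also $\varphi(T_1(s))-\varphi(T_2(s))$ is a polynomial
in the latter vector. For each input leaf we thus obtain, in elementary time, a
polynomial automaton in the sense of~\cite{BDSW}. The transducers are equivalent
if and only if these automata output zero on all words, and this problem is in
\textsc{Ackermann}~\cite{BDSW}. \qed
\end{proof}

\section{When can Look-Ahead be Removed?}\label{sec:la}

We now reduce boundedness of reset systems to look-ahead removal. We may assume
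that the given system $\cS$ has the following property.
\begin{quote}
$(*)$ If $\cS$ is unbounded, then counter $1$ takes arbitrarily large values at
the end of runs to $p_f$.
\end{quote}
To achieve this, add a new counter, which receives the number $1$, and a new final
location $p_f$. Add a transition $(p,0_1,p_f)$ for each old location $p$. For each
old counter $j$, add a new location $r_j$ and transitions $(p_f,-_j,r_j)$ and
$(r_j,+_1,p_f)$. The new transitions only move the contents of the old counters to
counter $1$. Hence the new system satisfies $(*)$, and it is bounded if and only if
the old one is.

The la-transducer $M_\cS$ has the states and rules of
Section~\ref{sec:construction} and two more states $P$ and $N$. Their rules are
those of $I_1$ and $J_1$, respectively, except that they output $e$ on end symbols
and on resets of counter~$1$. Thus
\[
P([w]t)=g^{\inc_1(w)}(e)\qquad\text{and}\qquad N([w]t)=g^{\dec_1(w)}(e).
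\]
We abbreviate $U_{p_f}$ and $V_{p_f}$ by $U$ and $V$. The look-ahead has two states
and reports the leaf of the input. It is used only to choose the axiom, which is
\[
\begin{array}{ll}
D(U(x),V(x),P(x),N(x))&\quad\text{if the leaf is }\#_1,\\
D(U(x),V(x),N(x),P(x))&\quad\text{if the leaf is }\#_2.
\end{array}
\]

First assume that $\cS$ is bounded. A transducer can then output the common part
of $P(s)$ and $N(s)$ and keep their difference in its state until it sees the leaf.
If the difference becomes too large, the input is not a run, and by
Lemma~\ref{lem:or} the order of the two trees no longer matters.

\begin{lemma}\label{lem:bounded}
If $\cS$ is bounded, then $M_\cS$ is equivalent to a transducer.
\end{lemma}
\begin{proof}
Let $b$ bound all counter values in all runs. For an integer $\delta$ let
$\delta^+=\max(\delta,0)$ and $\delta^-=\max(-\delta,0)$. The transducer $T$ has
the states and rules of $M_\cS$, new states $S_\delta,P_\delta,N_\delta$ for
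$|\delta|\le b$, and the axiom $D(U(x),V(x),P_0(x),N_0(x))$.

The state $S_\delta$ skips all unary symbols and has the rules
$S_\delta(\#_1)\to g^{\delta^+}(e)$ and $S_\delta(\#_2)\to g^{\delta^-}(e)$.
On end symbols and on resets of counter $1$, the states $P_\delta$ and $N_\delta$
have the same right-hand sides as $S_\delta$ and $S_{-\delta}$, respectively.
For any other transition $\theta$, let $(i,d)$ be $(1,0)$ if its operation is
$+_1$, let it be $(0,1)$ if its operation is $-_1$, and $(0,0)$ otherwise. Put
$\gamma=\delta+i-d$ and $\ell=\min(\delta^++i,\delta^-+d)$, so that
\begin{equation}\label{eq:delay}
\delta^++i=\ell+\gamma^+\qquad\text{and}\qquad\delta^-+d=\ell+\gamma^-.
\end{equation}
If $|\gamma|\le b$, then the rules are
\[
P_\delta(\theta(x))\to g^\ell(P_\gamma(x)),\qquad
N_\delta(\theta(x))\to g^\ell(N_\gamma(x)).
\]
Otherwise we have the \emph{overflow rules}
\[
P_\delta(\theta(x))\to g^{\delta^++i}(P(x)),\qquad
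N_\delta(\theta(x))\to g^{\delta^-+d}(N(x)).
\]

Let $s=[w]t$, $\alpha=g^{\delta^+}(P(s))$, and $\beta=g^{\delta^-}(N(s))$. We claim
that $(P_\delta(s),N_\delta(s))$ equals $(\beta,\alpha)$ if the leaf of $s$ is
$\#_2$ and no overflow rule is applied, and equals $(\alpha,\beta)$ otherwise.
If $w$ is empty or ends with a reset of counter $1$, then $P(s)=N(s)=e$ and the
claim follows from the rules of $S_{\pm\delta}$. If an overflow rule is applied at
the root, the claim is immediate. In the remaining case it follows
from~\eqref{eq:delay} by induction on $w$.

We use the claim for $\delta=0$. If no overflow rule is applied or the leaf is
$\#_1$, then $T(s)=M_\cS(s)$. Otherwise
\[
T(s)=D(U(s),V(s),P(s),N(s)),\qquad M_\cS(s)=D(U(s),V(s),N(s),P(s)).
\]
Because of the overflow, $w$ has a suffix without $0_1$ in which the numbers of
operations $+_1$ and $-_1$ differ by $b+1$. In a run, counter $1$ stays between $0$
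and~$b$, so $w$ is not a run. Lemma~\ref{lem:core}(c) yields $U(s)\approx V(s)$,
and Lemma~\ref{lem:or} yields $T(s)\approx M_\cS(s)$. \qed
\end{proof}

For the converse we must exclude another way of doing without look-ahead. Since
$D(u,v,t,s)\approx D(v,u,s,t)$, a transducer might leave $P(s)$ and $N(s)$ in place
and exchange $U(s)$ with $V(s)$, by making many small changes near their leaves.
The symbol $\$$ prevents this. It moves every difference between $U(s)$ and $V(s)$
far away from the leaves.

\begin{lemma}\label{lem:unbounded}
If $M_\cS$ is equivalent to a transducer, then $\cS$ is bounded.
\end{lemma}
\begin{proof}
Let $T$ be a transducer equivalent to $M_\cS$, and let $\eta$ bound the heights of
the right-hand sides of its rules for $\#_1$ and $\#_2$. Assume that $\cS$ is
unbounded. By $(*)$ there is a run $w$ to $p_f$ with $i-d>\eta$, where
$i=\inc_1(w)$ and $d=\dec_1(w)$. Let $n=\eta+1$, and for $k=1,2$ let
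\[
s_k=[w]\$^n(\#_k)\qquad\text{and}\qquad t_k=T(s_k).
\]
Both $t_1$ and $t_2$ are obtained from the tree $c=T([w]\$^n(x))$ by replacing its
calls by trees of height at most $\eta$. This has two consequences.
\begin{enumerate}
\item[(i)] If $\height(t_1/v)>\eta$, then $v$ is a node of $c$ with label in
  $\Delta$. Hence $v$ has the same label in $t_1$ and $t_2$, and its children are
  nodes of $c$.
\item[(ii)] If $v$ is a node of $c$, then the heights of $t_1/v$ and $t_2/v$
  differ by at most $\eta$.
\end{enumerate}
Let $\mu=U(s_1)=U(s_2)$ and $\nu=V(s_1)=V(s_2)$. By Lemma~\ref{lem:core}(c) we have
$\mu\not\approx\nu$. The equivalence of $T$ and $M_\cS$ gives
\[
t_1\approx f(\langle\mu,g^i(e)\rangle,\langle\nu,g^d(e)\rangle),\qquad
t_2\approx f(\langle\mu,g^d(e)\rangle,\langle\nu,g^i(e)\rangle).
\]
Thus the root of $t_1$ has a child $v$ with children $v',v''$ such that
$t_1/v'\approx g(\mu)$ and $t_1/v''=h(g^i(e))$.

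We show that $t_2/v'=t_1/v'$. Call a node of $t_1/v'$ \emph{upper} if none of its
proper ancestors is labeled $\$$. By Lemma~\ref{lem:core}(b), every path from the
root of $t_1/v'$ to a leaf ends in a copy of $\$^n(e)$ whose root is an upper node.
So the subtree at each upper node has height at least $n>\eta$. By (i), all upper
nodes occur in $t_2/v'$ with the same labels. In particular, $v'$ is labeled $g$ in
$t_2$. As $v'$ has depth two, $t_2/v'$ is related to $g(\mu)$ or to $g(\nu)$. In
both cases, by Lemma~\ref{lem:core}(b), the subtree at each topmost $\$$ of
$t_2/v'$ is $\$^n(e)$. Hence $t_2/v'=t_1/v'\approx g(\mu)$.

Since $\mu\not\approx\nu$, it follows that $t_2/v\approx\langle\mu,g^d(e)\rangle$,
and so $t_2/v''=h(g^d(e))$. By (i) applied to $v$, the node $v''$ belongs to $c$.
Now (ii) yields $i-d\le\eta$, a contradiction. \qed
\end{proof}

Lemmas~\ref{lem:bounded} and~\ref{lem:unbounded} and
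Proposition~\ref{prop:counters}(b) give our first main result.

\begin{theorem}\label{thm:la}
For unordered output, it is undecidable whether a given la-transducer is
equivalent to a transducer without look-ahead. This holds even if the input is
monadic, the look-ahead has two states, and only the axiom depends on it.
\end{theorem}

\subsection*{Transducers with a Given Number of States}

The problem becomes decidable once the number of states of the target is fixed.

\begin{theorem}\label{thm:states}
Let $M$ be an la-transducer and $k\geq1$. It is decidable whether $M$ is equivalent
to a transducer with at most $k$ states, and whether $M$ is equivalent to a
homomorphism. If so, such a transducer can be constructed. The same holds for
ordered output.
\end{theorem}
\begin{proof}
Let $B$ be the maximum of $|M(s)|$ over the finitely many inputs $s$ of height at
most $k$, and fix an input leaf $\#$. Let $T$ be equivalent to $M$ and have at most
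$k$ states. We may assume that each state $q$ is reachable from the axiom, and
hence reachable by at most $k-1$ rule applications. Then $q(x_1)$ occurs in $T(c)$
for a tree $c$ that has one leaf $x_1$, at depth at most $k-1$, and has only leaves
$\#$ off the path to $x_1$. For $a\in\Sigma$ let $s$ be obtained from $c$ by
replacing $x_1$ by $a(\#,\dots,\#)$. The tree $s$ has height at most $k$, and the
rule for $q$ and $a$ is applied in the computation of $T(s)$. Every call produces
at least one output node. Counting calls as leaves, the right-hand side of this
rule therefore has at most $|T(s)|=|M(s)|\le B$ nodes. The same bound holds for the
axiom.

Up to the names of states, only finitely many transducers obey these bounds. We
test each of them, or each homomorphism among them, for equivalence with~$M$. For
unordered output we use Proposition~\ref{prop:equiv}, and for ordered output the
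test of~\cite{EMS09}. \qed
\end{proof}

In particular, the number of states of a transducer can be minimized effectively.
Together, Theorems~\ref{thm:la} and~\ref{thm:states} also show that two look-ahead
states can save more than any computable amount.

\begin{corollary}
For unordered output, there is no computable function $F$ such that every
la-transducer $M$ that is equivalent to some transducer is equivalent to one with
at most $F(M)$ states.
\end{corollary}

\section{Transducers with One Parameter}\label{sec:macro}

We need only the following special case of macro tree transducers~\cite{EV}. In a
\emph{non-nested macro tree transducer with one parameter}, the rules have the form
\[ q(a(x_1,\dots,x_k),y)\to t, \]
one for each $q$ and $a$. Here $t$ is a tree over $\Delta$ whose leaves may also be
the parameter $y$ or calls $q'(x_i,r)$ with $r\in T_\Delta[\{y\}]$. For
$s=a(s_1,\dots,s_k)$ and $u\in T_\Delta$, the tree $q(s,u)$ is obtained from $t$ by
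first replacing $y$ by $u$ everywhere and then replacing each call $q'(x_i,r)$ by
$q'(s_i,r)$. The calls in the axiom have the form $q(x_1,r)$ with $r\in T_\Delta$.
We omit the parameter of states that do not use it.

For $w\in\Theta^*$, let $\inc(w)$ and $\dec(w)$ be the total numbers of increments
and decrements in $w$, over all counters and regardless of resets. If $w$ is a run,
then $\inc(w)-\dec(w)$ is the sum of the final counter values and of all values
destroyed by resets. Hence
\begin{equation}\label{eq:exact}
\text{a run $w$ is exact if and only if }\dec(w)\geq\inc(w).
\end{equation}
The opposite condition $\dec(w)<\inc(w)$ is a disjunction of equations, with one
equation $\dec(w)=i$ for each $i<\inc(w)$. We test one of these equations at every
increment in the input. The parameter makes the number $\dec(w)$ available there.

We add states $K,Y,W,W'$ to those of Section~\ref{sec:construction}. On end
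symbols, their right-hand sides are $e$, $y$, $e$, and $g(e)$, respectively.
For a transition $\theta$, let $y_\theta=g(y)$ if $\theta$ is a decrement and
$y_\theta=y$ otherwise. For every $\theta$ we have the rule
$Y(\theta(x),y)\to Y(x,y_\theta)$. If $\theta$ is an increment, then
\[
\begin{array}{lcl}
K(\theta(x))&\to&g(K(x)),\\
W(\theta(x),y)&\to&D(W(x,y),W'(x,y),K(x),Y(x,y)),\\
W'(\theta(x),y)&\to&D(W(x,y),W'(x,y),Y(x,y),K(x)).
\end{array}
\]
For all other $\theta$ the rules are
\[
K(\theta(x))\to K(x),\quad W(\theta(x),y)\to W(x,y_\theta),\quad
W'(\theta(x),y)\to W'(x,y_\theta).
\]

\begin{lemma}\label{lem:less}
Let $s=[w]t$ and $\ell\geq0$. Then $W(s,g^\ell(e))\approx W'(s,g^\ell(e))$ if and
only if $\ell+\dec(w)<\inc(w)$.
\end{lemma}
\begin{proof}
The rules give $K(s)=g^{\inc(w)}(e)$ and $Y(s,g^\ell(e))=g^{\ell+\dec(w)}(e)$. We
use induction on $w$, for all $\ell$ at once. For $w=\varepsilon$ the two trees are
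$e$ and $g(e)$, and the inequality $\ell<0$ is false.

Let $w=w'\theta$. If $\theta$ is a reset, we apply the induction hypothesis to $w'$
and~$\ell$. If it is a decrement, we apply it to $w'$ and $\ell+1$. Let $\theta$ be
an increment. By Lemma~\ref{lem:or} and the induction hypothesis, the two trees are
related if and only if
\[
\ell+\dec(w')<\inc(w')\qquad\text{or}\qquad\ell+\dec(w')=\inc(w').
\]
As $\dec(w)=\dec(w')$ and $\inc(w)=\inc(w')+1$, this is the claim. \qed
\end{proof}

\begin{theorem}\label{thm:macro}
For unordered output, equivalence of total deterministic macro tree transducers is
undecidable. This holds even for non-nested transducers with one parameter and
monadic input.
\end{theorem}
\begin{proof}
Let $M_1$ and $M_2$ have the rules above and the respective axioms
\[
\begin{array}{l}
D(U_{p_f}(x),V_{p_f}(x),W(x,e),W'(x,e)),\\
D(U_{p_f}(x),V_{p_f}(x),W'(x,e),W(x,e)).
\end{array}
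\]
Let $s=[w]t$. By Lemmas~\ref{lem:or}, \ref{lem:core}(c), and~\ref{lem:less}, we
have $M_1(s)\not\approx M_2(s)$ if and only if $w$ is a run to $p_f$ and
$\dec(w)\geq\inc(w)$. By~\eqref{eq:exact}, $M_1$ and $M_2$ are therefore equivalent
if and only if there is no exact run to $p_f$. The theorem follows from
Proposition~\ref{prop:counters}(c). \qed
\end{proof}

The construction stays within three further classes studied in the literature.

First, all calls in the rules for $\theta$ pass the same argument $y_\theta$. The
parameter is thus an inherited attribute and the states are synthesized attributes.
So Theorem~\ref{thm:macro} holds for \emph{attributed tree transducers with one
inherited attribute}.

Second, we can let $K$ count in its parameter, as $Y$ does, and start it with the
argument $e$ in the rules of $W$ and $W'$. If we then use fresh copies of $g$ and
$e$ inside all arguments, the proof is unchanged. The transducers are now
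\emph{separated}: arguments and the remaining output use disjoint alphabets. For
ordered output, equivalence of total separated non-nested macro tree transducers is
decidable in polynomial time~\cite{SPM}. For unordered output it is undecidable.

Third, read from the bottom up, the states are registers that hold trees with the
variable $y$. They are updated by tree constructors and by the substitution of
$g(y)$ for $y$, and finally $e$ is substituted for $y$. This settles the case of
general unordered contexts left open in~\cite{BPS}.

\begin{corollary}
Equivalence of deterministic register automata over unordered forests with
substitution is undecidable, already for one variable that may occur any number of
times.
\end{corollary}

\begin{remark}
The lower bounds in Theorems~\ref{thm:ack} and~\ref{thm:macro} need less than
commutativity. Suppose that the children of some symbol $F$ may be permuted by a
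group of permutations, one of which moves position $i$ to a position $j\neq i$. Let
$\langle u,s\rangle=F(g(u),h(s),\dots,h(s))$. Let $D_1$ have root $F$ and the
subtree $\langle u,s\rangle$ at position~$i$. Let $D_2$ have root $F$, the subtree
$\langle u,t\rangle$ at position $i$, and $\langle v,s\rangle$ at position $j$. In
both trees put $\langle v,t\rangle$ at all other positions. If $s\approx t$, the
subtrees are related position by position. If $u\approx v$, they are related by the
given permutation. Otherwise no child of the root of $D_2$ is related to
$\langle u,s\rangle$. Hence $D_1$ and $D_2$ can replace $D(u,v,s,t)$ and
$D(u,v,t,s)$ in Lemma~\ref{lem:or} and in both reductions.
\end{remark}

\section{Conclusions}

One commutative output symbol makes look-ahead removal for top-down tree
transducers undecidable, and likewise the equivalence of macro tree transducers and
of attributed tree transducers. Equivalence of top-down tree transducers remains
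decidable but is not primitive recursive. Definability with a given number of
states, and in particular by a homomorphism, remains decidable.

Our reductions depend on Lemma~\ref{lem:or}, which fails for ordered output. They
say nothing about the ordered versions of the two undecidable problems, except that
any algorithm for these must make use of the order of siblings. We also do not know
whether Theorem~\ref{thm:macro} carries over to macro tree transducers that output
strings.

Finally, our transducers copy their input an unbounded number of times and can
produce outputs of exponential size. The method therefore does not apply to
definability by a linear transducer. It would be interesting to know whether the
decision procedure of~\cite{MSV} for that problem can be extended to unordered
output, where the earliest normal form is no longer canonical.

\end{document}
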